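\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
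\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The determinant of nearby cycles]{Ramification and the determinant of nearby cycles for $\ell$-adic sheaves on relative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Deligne--Kato formula gives the Euler characteristic of the nearby cycles of a sheaf on a relative curve, and Hu expressed it through the refined Swan conductors of Abbes and Saito. We strengthen it to a closed formula that also gives the determinant of the Galois action, up to a character of $p$-power order. It holds in every rank, in equal and in mixed characteristic. For odd $p$, we show that no choice of local terms removes this ambiguity in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

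\subsection{}\label{setting}
Let $R$ be an excellent henselian discrete valuation ring whose residue field $\kappa$ is perfect of characteristic $p>0$. Let $k$ be its fraction field, $C$ an algebraic closure of $k$ and $\Gamma=\Aut(C/k)$. Write $s,\eta,\bar\eta$ for the spectra of $\kappa,k,C$. Consider the henselization $H$ of a flat relative curve over $R$ at a closed point $x$ of the special fiber. We suppose that $H$ is normal and that $H_{\bar\eta}$ is integral, as happens for a smooth curve at a rational point. Let $u:U\to H_\eta$ be a non-empty open subscheme, smooth over $k$. Let $\Lambda$ be $\ol\F_\ell$ or $\ol\Q_\ell$ with $\ell\ne p$, and let $\sF$ be a lisse $\Lambda$-sheaf on $U$ with finite monodromy. The nearby cycles
\[
\Psi^i(\sF)=\mathrm H^i(H_{\bar\eta},u_!\sF)\qquad(i=0,1)
\]
are finite dimensional representations of $\Gamma$. Our purpose is to compute their determinant from the ramification of $\sF$.

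\subsection{}
Their dimension is governed by the formula
\begin{equation}\label{DK}
\dim\Psi^0(\sF)-\dim\Psi^1(\sF)=\varphi_s-\varphi_\eta-2\delta\rank(\sF).
\end{equation}
Here $\delta$ is the $\delta$-invariant of the special fiber of the normalization of $H\otimes_R\cO_C$, and $\varphi_\eta$ is the sum of the total dimensions of $\sF$ at the geometric points missing from $U$. Deligne proved \eqref{DK} for sheaves unramified along the special fiber \cite{La1}, and Kato proved it in general \cite{K1,K2}. Hu identified Kato's Swan conductor with differential values with the characteristic cycle $\mathrm{CC}$, which is the product of the refined Swan conductors of Abbes and Saito (\cite{Hu} 10.4). He deduced an expression of $\varphi_s$ through the order of the differential form $\mathrm{CC}$ (\cite{Hu} 11.9).

\subsection{}
We lift \eqref{DK} from $\Z$ to the group
\[
A(\Gamma)=\bigl(\Z\oplus\Hom(\Gamma,\Lambda^\times)\bigr)\otimes\Z[1/p],
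\]
in which a representation $W$ has the class $[W]=(\dim W,\det W)$. Shrinking $U$ if necessary, choose a generator $\omega$ of $\Omega^1_{U/k}$. We define explicit elements $\varphi_s(\sF,\omega)$ and $\varphi_\eta(\sF,\omega)$ of $A(\Gamma)$, and the main theorem (\ref{main}) is the identity
\begin{equation}\label{mainintro}
[\Psi^0(\sF)]-[\Psi^1(\sF)]=\varphi_s(\sF,\omega)-\varphi_\eta(\sF,\omega)-2\delta\rank(\sF).
\end{equation}
Its first component is Hu's form of \eqref{DK}. Its second component gives $\det\Psi^0/\det\Psi^1$ up to a character of $p$-power order. This holds on the whole of $\Gamma$: we do not restrict to an extension of $k$ over which the sheaf becomes stable.

\subsection{}
The right side is a sum of local terms. Each branch of the special fiber, and each point missing from $U$, defines a valuation of height two. The representation of its decomposition group given by $\sF$ splits into a tame part and pieces $V_c$ on which the refined Swan conductor has leading term $c\,\omega$. For the part that is wild along the special fiber, these conductors are those of Abbes and Saito (\ref{AS}). Write this leading term as $at^{-n}dt/t$ over the field of definition of $c$. Then $V_c$ contributes the element induced from
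\[
\bigl(n\dim V_c,\ \langle\det V_c,c\rangle^{-1}\gamma_c^{\dim V_c}\bigr).
\]
Here $\langle\ ,\ \rangle$ is a tame symbol. The character $\gamma_c$ is a Tate twist if $p=2$ or $n$ is odd; otherwise it also contains a quadratic Gauss sum and the quadratic character of $2a$. The rest of the local term is a tame factor built from Gauss sums \eqref{local}.

So the leading coefficients of the refined Swan conductors, which \eqref{DK} ignores, are seen by the nearby cycles. In particular, the leading coefficient of $\mathrm{CC}$ measures the change of $\det\Psi^1$ under Kummer twists (\ref{twist}).

\subsection{}
One would like \eqref{mainintro} to hold without inverting $p$. This is false. For $p$ odd and $R=\Z_p[\zeta_p]$, no choice of local terms makes such a formula true, even for sheaves of rank one on a smooth curve (\ref{nogo}). We do not settle the corresponding question for $p=2$.

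\subsection{}
For a local field with finite residue field, Henniart computed the local constants modulo roots of unity of $p$-power order \cite{He}. Their link with refined Swan conductors appears in the work of Kato \cite{K2} and Saito \cite{Sa2}. Our local terms transpose Henniart's expression to valuations of height two, and \ref{henniart}(ii) is his theorem, which we reprove to fix the normalizations. Determinants of particular nearby cycles, the local Fourier transforms, were computed by Laumon \cite{La2} and by Abbes and Saito \cite{AS}. For determinants of the cohomology of curves over general fields, see Saito \cite{Sa1} and Guignard \cite{Gu}. Ramero studies them on the $p$-adic analytic line by means of a Fourier transform (\cite{Ra} 3.4). Following ramification invariants along annuli, as we do, is also the method of Bah's work on the variation of Swan conductors \cite{Ba}.

\subsection{}
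In \S3 we give one formula for the refined Swan conductor that serves for all the valuations we meet. The local terms are defined in \S4. In \S5 we treat curves over a field of characteristic $p$, starting from finite fields. In \S6 we apply this to the components of a semi-stable model of a covering that trivializes $\sF$, and we compare the two sides of each node. The main theorem follows in \S7. The last section concerns the $p$-primary part.

\section{Notation}

\subsection{}
We fix a non-trivial character $\psi:\F_p\to\Lambda^\times$ and a square root of $p$ in $\Lambda$. We write $F_q$ for the geometric Frobenius over $\F_q$, and $\nu$ for the character of $\Gal(\ol\F_p/\F_p)$ with $\nu(F_p)=\sqrt p$. Thus $\nu^2=\Lambda(-1)$.

\subsection{}
The group $A(\Gamma)$ is defined for any profinite group, using continuous characters. An integer $n$ stands for $(n,1)$. For an open subgroup $\Gamma'$, we put
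\[
\Ind_{\Gamma'}^\Gamma(n,\alpha)=\bigl(n[\Gamma:\Gamma'],\ \sgn^n\cdot(\alpha\circ\mathrm{Ver})\bigr),
\]
where $\sgn$ is the signature of $\Gamma/\Gamma'$ and $\mathrm{Ver}$ is the transfer. Then $[\Ind W]=\Ind[W]$, and an even integer induces an even integer.

\subsection{}\label{cases}
In \S3 and \S4, the field $k$ is either as in \ref{setting}, or a perfect field of characteristic $p$ with the trivial valuation. In both cases $C$ is an algebraic closure of $k$, $\bar\kappa$ is its residue field and $\Gamma=\Aut(C/k)$. Characters of $\Gal(\ol\F_p/\F_p)$ are pulled back to $\Gamma$ without mention. The group $T_0=C^\times/(1+\m_C)$ is divisible, with torsion subgroup $\ol\F_p^\times$.

\subsection{}\label{gauss}
Put $M=\varprojlim_{p\nmid n}\mu_n(\ol\F_p)=\varprojlim_q\F_q^\times$. Let $W$ be a representation of a finite quotient of $M$. If the multiset of its constituents is stable under $\lambda\mapsto\lambda^q$, put
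\[
\tau_W(F_q)=\prod_\lambda\Bigl(-\sum_{a\in\F_{q^f}^\times}\lambda(a)^{-1}\psi(\Tr a)\Bigr).
\]
The product is over representatives of the orbits, with multiplicities, and $f$ is the length of the orbit of $\lambda$. By the Hasse--Davenport relation, this defines a character $\tau_W$ of the stabilizer of the multiset in $\Gal(\ol\F_p/\F_p)$, compatible with reduction modulo $\ell$. For $p$ odd, $\tau$ denotes the character so attached to the Legendre symbol.

\section{Refined Swan conductors at a branch}

\subsection{}\label{branch}
Let $K$ be the function field of a geometrically integral curve over $k$. Let $L$ be a finite Galois extension of $KC$ that is normal over $K$, and $Y$ the smooth projective $C$-curve with function field $L$. Put $G=\Aut(L/K)$ and $G^0=\Gal(L/KC)$. Representations of $G$ and of its subgroups are assumed to have finite image.

If $k$ is non-trivially valued, a \emph{vertex} of $L$ is a valuation $v$ extending that of $C$ whose residue field $L_v$ is transcendental over $\bar\kappa$. It has the same value group as $C$. A \emph{branch} of $L$ is a valuation $b$ of one of two kinds:
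\begin{itemize}
\item \emph{horizontal}: the order at a closed point of $Y$, composed with the valuation of $C$;
\item \emph{vertical}: a vertex $v$, composed with the order at a closed point of the smooth projective curve with function field $L_v$.
\end{itemize}
For functions or differentials, $f\sim f'$ means $f/f'\in1+\m_b$. The order at the closed point gives an exact sequence
\[
1\to T_0\to L^\times/(1+\m_b)\xrightarrow{\ \ord_L\ }\Z\to0 .
\]
A \emph{parameter} is an element $h$ with $\ord_Lh=1$. The group of \emph{leading terms} is
\[
T=T_b=\bigl(L^\times/(1+\m_b)\bigr)\otimes\Z[1/p].
\]
Let $G_b$ be the stabilizer of $b$, $\Gamma_b$ its image in $\Gamma$, and $I=G_b\cap G^0$. The kernel $Q$ of $I\to\bar\kappa^\times$, $\sigma\mapsto\sigma h/h$, is the $p$-Sylow subgroup of $I$, and it acts trivially on $T$. Branches have no defect, by the stability theorem in the vertical case (\cite{BGR} 5.3.2). Hence, for $J\subset I$, a parameter of $L^J$ has order $|J|$ in $L$. We put $\ord=\ord_L/|I|$.

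\begin{lemma}\label{taylor}
Let $\sigma\ne1$ be a $C$-automorphism of $L$ of $p$-power order.
\begin{itemize}
\item[(i)] Let $v$ be a vertex, $h$ a $v$-unit whose residue $\bar h$ is separating, and $f\in\cO_v$. Then $df/dh$ lies in $\cO_v$ and has residue $d\bar f/d\bar h$. The same holds for $(f-\sigma f)/(h-\sigma h)$, if $\sigma$ fixes $v$ and acts trivially on $L_v$.
\item[(ii)] Let $b$ be a branch, $h$ a parameter and $f\in L^\times$. Then $d\log f/d\log h$ is congruent to $\ord_Lf$ modulo $\m_b$. So is $(1-\sigma f/f)/(1-\sigma h/h)$, if $\sigma$ fixes $b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As there is no defect, $\cO_v$ is a localization of an \'etale $\cO_C[h]$-algebra. So $d/dh$ preserves it. The two maps $\cO_v\to\cO_v/(h-\sigma h)$ given by $1$ and $\sigma$ agree on $\cO_C[h]$ and on the residue field, so they are equal. Both operators are $\cO_C$-linear and $\m_v=\m_C\cO_v$. They therefore induce derivations of $L_v$ sending $\bar h$ to $1$.

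(ii) For $b$ horizontal, write $f=ah^mw$ with $w\in1+hC[[h]]$, and $\sigma h=h(1+j)$ with $j\in\m_b$. It suffices to note that $d\log w/d\log h\in hC[[h]]$ and $\sigma w/w\in1+jhC[[h]]$. For $b$ vertical, multiply $f$ and $h$ by constants to make them $v$-units. The claim then follows from (i) and the same computation in $\bar\kappa((\bar h))$.
\end{proof}

\subsection{}
Fix a branch $b$ and a parameter $h$. The \emph{ramification subgroups} of $Q$ are the subgroups $\{\sigma\in Q:b(1-\sigma h/h)\geqslant\gamma\}$. If $Z\neq 1$ is one of them, $Z^+$ denotes the next smaller one. The leading term of $1-\sigma h/h$ does not depend on $h$, by \ref{taylor}(ii), and is additive on $Z/Z^+$. Hence $Z$ is normal in $G_b$, and $Z/Z^+$ is killed by $p$ and central in $Q/Z^+$. For a subgroup $B\subset Q$ and a non-zero homomorphism $\chi:B\to\F_p$, put
\begin{equation}\label{r}
r(B,\chi)=\frac{\prod_{\chi(\sigma)=0,\ \sigma\ne1}(h-\sigma h)}{\prod_{\chi(\sigma)=1}(h-\sigma h)}\,dh .
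\end{equation}

\begin{proposition}\label{quot}
\begin{itemize}
\item[(i)] If $h'$ is a parameter of $L^{\ker\chi}$ and $\chi(g)=1$, then $r(B,\chi)\sim dh'/(h'-gh')$.
\item[(ii)] If $B$ contains a ramification subgroup $Z$ with $\chi|_Z\ne0$, then $r(B,\chi)\sim r(Z,\chi|_Z)$.
\item[(iii)] If $t$ is a parameter of $KC$, then $d\log t\sim|I/Q|\prod_{\sigma\in Q-\{1\}}(1-\sigma h/h)\,d\log h$.
\end{itemize}
\end{proposition}

\begin{proof}
For a subgroup $J\subset Q$, write $\prod_{\sigma\in J}(X-\sigma h)=\sum a_iX^i$. Modulo $\m_b$ we have $\prod_{\sigma\in J}(X-\sigma h/h)\equiv X^{|J|}-1$. So $a_0\sim-h^{|J|}$ is a parameter of $L^J$, and $a_ih^i\in\m_ba_0$ for $0<i<|J|$. Applying \ref{taylor}(ii) in $L^J$, we get, for $g\in Q-J$ normalizing $J$,
\begin{align*}
da_0&\sim\sum h^ida_i=-\prod_{\sigma\in J-\{1\}}(h-\sigma h)\,dh,\\
a_0-ga_0&\sim\sum h^i(a_i-ga_i)=-\prod_{\sigma\in J}(h-g\sigma h).
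\end{align*}
Together with \ref{taylor}(ii), the case $J=\ker\chi$ gives (i) and the case $J=Q$ gives (iii). For (ii), choose $g\in Z$ with $\chi(g)=1$. If $\sigma\notin Z$, then $h-g\sigma h=(h-gh)+g(h-\sigma h)\sim h-\sigma h$. So the factors of \eqref{r} indexed by elements outside $Z$ cancel.
\end{proof}

\subsection{}\label{rsw}
Let $\rho$ be a non-trivial irreducible representation of $Q$, and $Z$ the smallest ramification subgroup on which it is non-trivial. Then $Z$ acts by scalars $\psi\circ\chi$, with $\chi:Z\to\F_p$. We define $\rsw(\rho)$ as the class of $r(Z,\chi)$ for $\sim$. Apply \ref{quot} to the group $B$ of elements that act by a scalar in $\psi(\F_p)$. This gives
\begin{equation}\label{rsw2}
\rsw(\rho)\sim r(B,\psi^{-1}\rho)\sim\frac{dh'}{h'-gh'},
\end{equation}
where $h'$ is a parameter of $L^{\ker\rho}$ and $\rho(g)=\psi(1)$. The last expression is Kato's $s_G(g)$ \cite{K2}, read as an actual differential form. Enlarging $L$ multiplies the order of $h'$ in $L^{\ker\rho}$ by an integer prime to $p$. So it does not change $\rsw(\rho)$, by \ref{taylor}(ii).

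Let $b$ be horizontal. In characteristic $p$, the number $-\ord(\rsw(\rho)/d\log t)$ is the slope of $\rho$, by \eqref{rsw2}, \ref{quot}(iii) and the definition of the Herbrand function. In characteristic $0$ it is zero.

In characteristic $p$, let $\sL(f)$ be the character $\sigma\mapsto\psi(\sigma y-y)$, where $y^p-y=f$. If $b(f)<0$ and $\ord f$ is prime to $p$, then \ref{taylor}(ii) gives
\begin{equation}\label{ASch}
\rsw(\sL(f))\sim-dy=df .
\end{equation}

\subsection{}\label{vertex}
Let $v$ be a vertex with stabilizer $G_v$, and let $N\subset G_v\cap G^0$ be the subgroup acting trivially on $L_v$. Take $h$ as in \ref{taylor}(i). The subgroups $\{\sigma\in N:v(h-\sigma h)\geqslant\gamma\}$ do not depend on $h$, and their successive quotients are abelian and killed by $p$. They are ramification subgroups for every branch at $v$. A representation $V$ of $G_v$ therefore decomposes as
\[
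V=V^N\oplus\bigoplus_\chi V_\chi .
\]
Here $\chi:B\to\F_p$ runs through the non-zero homomorphisms from a step $B$ of this filtration that vanish on the next step, and $B$ acts on $V_\chi$ by $\psi\circ\chi$. By \ref{taylor}(i), the class of $r(B,\chi)$ modulo $1+\m_v$ is independent of $h$. We call it $\rsw(\chi)$.

\begin{proposition}\label{AS}
Let $b$ be a branch at $v$, $t$ a parameter of $KC$ that is a $v$-unit, and $\rho$ as in \ref{rsw}.
\begin{itemize}
\item[(i)] If $\psi\circ\chi$ occurs in $\rho|_B$, then $\rsw(\rho)\sim\rsw(\chi)$.
\item[(ii)] If $\rho$ is trivial on $N$, then $\rsw(\rho)/dt$ is a $v$-unit. Its residue is the analogous quantity for the residue extension of $L^N/KC$.
\item[(iii)] The form $-\rsw(\chi)$ is the refined Swan conductor of Abbes and Saito, normalized as in \cite{Hu}.
\end{itemize}
\end{proposition}

In (iii), the conductor is taken over a finite extension of $k$ to which $L$ descends with ramification index one at $v$.

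\begin{proof}
Part (i) is \ref{quot}(ii). Part (ii) follows from \eqref{rsw2} and \ref{taylor}(i), since this residue extension is separable.

Since \ref{quot}(i) holds for all branches at $v$, we have $\rsw(\chi)\equiv dh'/(h'-gh')$ modulo $1+\m_v$. So in (iii) we may pass to a quotient and assume that $B$ is the last step. Let $a_0$ be the constant term of the minimal polynomial of $h$ over $L^N$. The other non-leading coefficients lie in $\m_v$, so $da_0\equiv-\prod_{\sigma\in N-\{1\}}(h-\sigma h)\,dh$. The class of $h-\sigma h$ is additive on $B$. Hence $\prod_{\chi(\sigma)=i}(h-\sigma h)\equiv i\prod_{\chi(\sigma)=1}(h-\sigma h)$ for $i\in\F_p^\times$, and
\[
\rsw(\chi)\equiv\frac{da_0}{\prod_{\sigma\in N-B}(h-\sigma h)\ \prod_{\chi(\sigma)=1}(h-\sigma h)^p}.
\]
This is the opposite of the expression in (\cite{Hu} 5.9).
\end{proof}

\section{The local terms}

\subsection{}\label{symbol}
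We keep the notation of \ref{branch} and fix a branch $b$. Let $G'$ be an open subgroup of $G_b$ containing $Q$. Let $\Gamma'$ be its image in $\Gamma$, and put $I'=G'\cap I$ and $\ord'=\ord_L/|I'|$. The map $\sigma\mapsto(\sigma h/h)^{|Q|}$ identifies $I'/Q$ with a group of roots of unity, hence with a quotient of $M$.

Let $c\in T^{G'}$ and $m=\ord'c\in\Z[1/p]$. Let $\theta$ be a character of $G'$ of order prime to $p$. Its restriction $\lambda$ to $I'$ is a faithful character of a quotient $\mu_n$ of $M$, and $\Gamma'$ fixes $\mu_n$. The element $c$ has an $n$-th root in $T$. The Kummer character $\lambda_c(g)=\lambda\bigl(g(c^{1/n})/c^{1/n}\bigr)$ restricts to $\lambda^m$ on $I'$. So
\begin{equation}
\langle\theta,c\rangle=\theta^m\cdot\lambda_{(-1)^mc}^{-1}
\end{equation}
is a character of $\Gamma'$, multiplicative in $\theta$ and in $c$. For an arbitrary $\theta$ of finite order, we use its prime-to-$p$ part. If $p$ is odd and $m$ is even, $\xi_c$ denotes the character $g\mapsto g(\sqrt c)/\sqrt c=\pm1$ of $\Gamma'$. We have $\tau^2=\nu^2\xi_{-1}$.

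\subsection{}
Fix a non-zero $\omega\in\Omega^1_{K/k}$. Let $\omega_b\in T$ be the leading term of $\omega/d\log t$, for a parameter $t$ of $KC$. It does not depend on $t$, so it is fixed by $G_b$. For a representation $W$ of $G_b/Q$ of dimension $d$, put
\begin{equation}\label{tame}
\varphi^{\mathrm t}_b(W)=\bigl(d,\ \langle\det W,\omega_b\rangle\cdot\nu^{d(\ord\omega_b-1)}\cdot\tau_W\bigr)\in A(\Gamma_b).
\end{equation}

\subsection{}
A \emph{grading} of a representation $V$ of $G_b$ is a decomposition $V=V_0\oplus\bigoplus_{c\in T}V_c$ such that $gV_c=V_{gc}$ and $V_0$ is a subrepresentation fixed by $Q$. The \emph{natural grading} has $V_0=V^Q$, and $V_c$ is the sum of the $\rho$-isotypic parts with $\rsw(\rho)\sim c\,\omega$. We use it unless another one is specified.

For $c\in T$, let $G_c$ be its stabilizer, and let $\Gamma_c$, $I_c$, $\ord_c$ be as in \ref{symbol}. Put
\[
d_c=\dim V_c,\qquad e_c=[I:I_c],\qquad n_c=-\ord_c(c\,\omega_b),
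\]
\[
\gamma_c=\begin{cases}\nu^{n_c+1}&\text{if $p=2$ or $n_c$ is odd,}\\
\nu^{n_c}\,\tau\,\xi_{2e_cc\,\omega_b}&\text{otherwise.}\end{cases}
\]
Note that $e_c\omega_b$ is the leading term of $\omega/d\log t'$ for a parameter $t'$ of $L^{I_c}$. Let $V^\natural$ be the sum of $V_0$ and of the permutation representations $\Ind_{G_c}^{G_b}\Lambda^{d_c}$, for $c\in T/G_b$. The \emph{local term} of $V$ is
\begin{equation}\label{local}
\varphi_b(V)=\varphi_b^{\mathrm t}(V^\natural)+\sum_{c\in T/G_b}\Ind_{\Gamma_c}^{\Gamma_b}\bigl(d_cn_c,\ \langle\det V_c,c\rangle^{-1}\gamma_c^{d_c}\bigr)\in A(\Gamma_b).
\end{equation}
It is additive in $V$, and its first component is
\begin{equation}\label{first}
\dim V-\sum_{c\in T}d_c\ord(c\,\omega_b).
\end{equation}
For a representation $V$ of $G$ and a finite $G$-stable set $\Sigma$ of branches, we put
\[
\varphi_\Sigma(V)=\sum_{b\in\Sigma/G}\Ind_{\Gamma_b}^\Gamma\varphi_b(V)\in A(\Gamma).
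\]

\subsection{}\label{funct}
The definition \eqref{local} uses only the group $G_b/Q$ over $\Gamma$, the module $T$ with $\ord$ and $\omega_b$, the representation $V_0$ and the classes $[V_c]\in A(G_c)$. It is unchanged if $T$ is embedded equivariantly in a larger such module, compatibly with $\ord$ and with roots of unity. In particular, it does not depend on $L$. Moreover $\varphi_\Sigma$ commutes with pull-back along a homomorphism $\Gamma_1\to\Gamma$, when $G$ is replaced by $G\times_\Gamma\Gamma_1$. This is Mackey's formula for the finite $\Gamma$-sets $\Sigma/G^0$ and $\{(b,c):V_c\neq0\}/G^0$.

\begin{lemma}\label{reverse}
Let $\Lambda=\ol\Q_\ell$. Let $b,b'$ be branches with the same stabilizer, and $V$ a representation of it. Suppose that an equivariant isomorphism $T_b\simeq T_{b'}$ is the identity on $T_0$, changes the sign of $\ord$, sends $\omega_b$ to $-\omega_{b'}$ and matches the natural gradings. Then
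\[
\varphi_b(V)+\varphi_{b'}(V)=2\dim V+[V^I]-[V^I(-1)].
\]
\end{lemma}

\begin{proof}
The right side is $(2\dim V,\nu^{-2\dim V^I})$. Passing from $b$ to $b'$ replaces $(m,\lambda)$ by $(-m,\lambda^{-1})$ in \ref{symbol}, so it inverts all symbols. For $\lambda\ne1$, the Gauss sums of $\lambda$ and $\lambda^{-1}$ over $\F_{q^f}$ have product $\lambda(-1)q^f$. So, for a representation $W$ of $G_b/Q$, the two characters $\tau_W$ have product $\langle\det W,-1\rangle\nu^{2\dim(W/W^I)}$. Therefore
\[
\varphi_b^{\mathrm t}(W)+\varphi_{b'}^{\mathrm t}(W)=(2\dim W,\nu^{-2\dim W^I}).
\]
Next, $n_c$ changes sign, and the two characters $\gamma_c$ have product $\nu^2$. So the two terms indexed by $c$ add up to $(0,\nu^{2d_c[\Gamma_b:\Gamma_c]})$. We conclude because $\dim(V^\natural)^I=\dim V^I+\sum_{c\in T/G_b}d_c[\Gamma_b:\Gamma_c]$.
\end{proof}

\section{Curves over a field of characteristic $p$}

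\subsection{}
In this section $\Lambda=\ol\Q_\ell$, and $k$ is a trivially valued perfect field of characteristic $p$. Up to and including \ref{henniart}, $k$ is finite. We write $\equiv$ for equality in $\Lambda^\times/\mu_{p^\infty}$. An element $(n,\alpha)$ of $A(\Gal(\ol\F_q/\F_q))$ is determined by $n$ and by
\[
|(n,\alpha)|=(-1)^n\alpha(F_q)\in\Lambda^\times/\mu_{p^\infty}.
\]
We have $|[W]|=\det(-F_q,W)$, and $|\cdot|$ is invariant under induction.

\subsection{}\label{eps}
Let $E$ be a completion of a finite separable extension of $K$, with residue field $\F_q$ and uniformizer $t$. Class field theory is normalized so that $t$ corresponds to a geometric Frobenius. For this normalization, the tame reciprocity law reads $\langle\theta,c\rangle(F_q)\equiv\theta(c)$. Put $\psi_E(z)=\psi(\Tr\Res(z\omega))$, and let $\varepsilon(W)$ be Deligne's constant $\varepsilon_0(W,\psi_E,dx)$ for the self-dual measure. For $c\in E^\times\otimes\Z[1/p]$ with $c\,\omega\sim at^{-n}d\log t$, put
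\[
\beta_E(c)=\|c\|^{1/2}\cdot\begin{cases}1&\text{if $p=2$ or $n$ is odd,}\\
q^{-1/2}\sum_{y\in\F_q}\psi(\Tr(ay^2/2))&\text{otherwise,}\end{cases}
\]
and $\beta_E(W,c)=\det W(c)^{-1}\beta_E(c)^{\dim W}$. For $p$ odd, $\beta_E(c)\|c\|^{-1/2}$ is the Weil index of $z\mapsto\psi_E(cz^2/2)$, which depends only on $c$ modulo squares. If $\theta$ is a character with Swan conductor $n>0$, define the leading term $c_\theta$ by $\theta(1+z)=\psi_E(c_\theta z)$ for $z\in\m_E^n$.

We use the following facts (\cite{De} 4.1, 4.16, \S5 and \S7; \cite{Ta} \S1).
\begin{itemize}
\item[(a)] The constant $\varepsilon$ is multiplicative. For $E'/E$ finite separable, there is a constant $l(E'/E)$ such that $\varepsilon(\Ind W)=\varepsilon(W)\,l(E'/E)^{\dim W}$.
\item[(b)] If $\theta$ is a tame character and $\omega$ has order $m$, then
\[
\varepsilon(\theta)=\theta(\omega/d\log t)\,q^{m/2}\sum_{a\in\F_q^\times}\theta(a)^{-1}\psi(\Tr a).
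\]
If $\theta$ is wild, then $\varepsilon(\theta)\equiv\beta_E(\theta,c_\theta)$.
\item[(c)] If the conductor of $\theta$ is large with respect to $W$, then $\varepsilon(W\otimes\theta)\equiv\varepsilon(\theta)^{\dim W}\det W(c_\theta)^{-1}$.
\item[(d)] If $W$ is lisse and $\omega$ is invertible on a smooth curve $U$, then the product of the constants $\varepsilon(W)$ at the points at infinity is $\det(-F,R\Gamma_c(U_C,W))^{-1}$.
\end{itemize}

\begin{lemma}\label{cft}
\begin{itemize}
\item[(i)] For a wild character $\theta$, we have $c_\theta\,\omega\sim\rsw(\theta)$.
\item[(ii)] For $E'/E$ finite separable and $c\in E^\times\otimes\Z[1/p]$, we have
\[
\beta_E(\Ind W,c)\equiv\beta_{E'}(W,c)\,l(E'/E)^{\dim W}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $E'/E$ be a Galois extension whose upper breaks are smaller than the Swan conductor $n$ of $\theta$, and let $n'$ be the lower index corresponding to $n$. The trace induces a surjection $\m_{E'}^{n'}/\m_{E'}^{n'+1}\to\m_E^n/\m_E^{n+1}$, and $\mathrm N(1+z)\equiv1+\Tr z$ modulo $\m_E^{n+1}$ for $z\in\m_{E'}^{n'}$ (\cite{Se1} V). Since $\psi_{E'}=\psi_E\circ\Tr$, we get
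\begin{equation}\label{norm}
c_{\theta\circ\mathrm N}\sim c_\theta .
\end{equation}

(i) Apply \eqref{norm} to the subfield of index $p$ in the cyclic extension cut out by $\theta$. This reduces us to $\theta=\sL(f)$, with $\ord f$ negative and prime to $p$. Schmid's formula (\cite{Se1} XIV \S5) reads $\theta(z)=\psi(-\Tr\Res(f\,d\log z))$ in our normalization. So $c_\theta\,\omega\sim df$, and \eqref{ASch} applies.

(ii) We must show that $l(E'/E)\beta_{E'}(c)\equiv\sgn(c)\beta_E(c)^{[E':E]}$, where $\sgn=\det\Ind1$. The ratio of the two sides depends only on the leading term of $c$ modulo squares. So we may assume that $c=c_\theta$, where $\theta=\sL(at^{-n})$ with $n$ large and prime to $p$. Then \eqref{norm} holds for $E'/E$, by passing to a Galois closure. It remains to apply (a), (b) and (c) to $\Ind(\theta\circ\mathrm N)=\theta\otimes\Ind1$.
\end{proof}

\begin{proposition}\label{henniart}
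Let $E$ be the completion of $K$ under a branch $b$, and $E_c$ the extension of $E$ defined by $G_c$.
\begin{itemize}
\item[(i)] For every graded representation $V$ of $G_b$,
\[
|\varphi_b(V)|\equiv\varepsilon(V_0)\prod_{c\in T/G_b}\beta_{E_c}(V_c,c)\,l(E_c/E)^{d_c}.
\]
\item[(ii)] {\rm(Henniart \cite{He})} For the natural grading, $|\varphi_b(V)|\equiv\varepsilon(V)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A tame irreducible $W$ is induced from a character $\theta$ of the unramified extension $E'$ of degree $f=\dim W$. Let $\F_q$ be the residue field of $E$ and $m$ the order of $\omega$. By (b),
\[
\varepsilon(\theta)=-\theta(\omega_b)q^{fm/2}\tau_W(F_q),\qquad l(E'/E)=(-1)^{(f-1)m}.
\]
As $\det W(\omega_b)=(-1)^{(f-1)(m+1)}\theta(\omega_b)$, we get $\varepsilon(W)\equiv|\varphi^{\mathrm t}_b(W)|$. Hence
\[
|\varphi^{\mathrm t}_b(V^\natural)|\equiv\varepsilon(V_0)\prod_{c\in T/G_b}\bigl(-q_c^{m_c/2}\,l(E_c/E)\bigr)^{d_c},
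\]
where $q_c,m_c$ are the analogues of $q,m$ for $E_c$. Since $\|c\|=q_c^{n_c+m_c+1}$, the definitions give $(-1)^{n_c+1}q_c^{m_c/2}\gamma_c(F_{q_c})\equiv\beta_{E_c}(c)$. This proves (i).

(ii) We may assume that $V$ is irreducible and $V^Q=0$. Let $Z$ be the smallest ramification subgroup acting non-trivially, and $V_\chi\ne0$ an eigenspace on which it acts by $\psi\circ\chi$. Put $c=r(Z,\chi)/\omega$. Both $V$ and $V_c$ are induced from $V_\chi$. Apply Brauer's theorem to the stabilizer of $\chi$ and take $\chi$-isotypic parts. This writes $V_c$ as an integral combination of representations $\Ind\theta_i$, where $\theta_i$ is a character of a subgroup containing $Z$ and $\theta_i|_Z=\psi\circ\chi$. By \ref{cft}(i), $c_{\theta_i}\sim c$. So $\varepsilon(\Ind\theta_i)\equiv\beta_{E_c}(\Ind\theta_i,c)$, by (a), (b) and \ref{cft}(ii). Thus $\varepsilon(V_c)\equiv\beta_{E_c}(V_c,c)$, and we conclude by (a) and (i).
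\end{proof}

\subsection{}
Now $k$ is any perfect field of characteristic $p$. Let $X$ be the smooth projective curve with function field $K$, and $g_X$ its genus. Let $U\subset X$ be a non-empty open set over which $Y$ is \'etale and $\omega$ is invertible, and $\Sigma$ the set of branches outside $U$. Consider a representation of $G$ with a decomposition
\[
V=W\oplus\bigoplus_cV_c,\qquad c\in\cO(Y_U)^\times\otimes\Z[1/p],
\]
where $W$ is a subrepresentation and $gV_c=V_{gc}$. At each $b\in\Sigma$, we give $W$ its natural grading, and we give $V_c$ the leading term of $c$ as its degree.

\begin{proposition}\label{global}
We have $[R\Gamma_c(U_C,W)]=(2-2g_X)\dim V-\varphi_\Sigma(V)$ in $A(\Gamma)$.
\end{proposition}

\begin{proof}
Suppose first that $k$ is finite. If $V=W$, the first components agree by \eqref{first}, \ref{rsw} and the Grothendieck--Ogg--Shafarevich formula. The values of $|\cdot|$ agree by \ref{henniart}(ii) and (d).

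By additivity, we may now assume that $W=0$ and that the indices form the orbit of a single $c$. The first components agree by \eqref{first}, because $\omega$ has degree $2g_X-2$ and the norm of $c$ has degree $0$. Let $K'$ be the fixed field of the stabilizer of $c$. By \ref{henniart}(i) and \ref{cft}(ii),
\[
|\varphi_\Sigma(V)|\equiv\prod_{x'}\det V_c|_{K'_{x'}}(c)^{-1}\cdot\prod_{x'}\bigl(\beta_{K'_{x'}}(c)\,l(K'_{x'}/K_x)\bigr)^{\dim V_c},
\]
where $x'$ runs through the places of $K'$ above the points $x\notin U$. The factors $\det V_c(c)$ and $\beta(c)$ are trivial at all other places. So the first product is $1$ by Artin reciprocity. The product of the $\beta(c)$ is $1$ by the product formulas for absolute values and for Weil indices (\cite{We2} Prop.~5). The product of the $l(K'_{x'}/K_x)$ is $1$, by (d) applied to the constant sheaf on the covering defined by $K'$ and to its direct image. This settles the case of a finite field.

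In general, choose a finite Galois extension $k'/k$ over which $Y$, the points of $\Sigma$, parameters $h$ at these points and the functions $c$ are defined. Take it so large that $V$ factors through the group of the resulting Galois covering $Y'\to X$. These data come from a normal integral scheme $\mathcal B$ of finite type over $\F_p$, with a Galois \'etale covering $\mathcal B'$ inducing $k'$. After shrinking $\mathcal B$, we may assume the following.
\begin{itemize}
\item The curves are smooth and projective, and $\Sigma$ consists of disjoint sections over $\mathcal B'$, with the $h$ as local equations.
\item The map $Y'_U\to U$ is an \'etale torsor, and $\omega$ and the $c$ are invertible on $Y'_U$.
\item Along each section, the expansions in $h$ of $\omega/dh$, of the $c$ and of the $h-\sigma h$, for $\sigma\in I-\{1\}$, have unit leading coefficients.
\item Distinct degrees of the gradings stay distinct in every fiber.
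\end{itemize}
By \eqref{r} and \ref{quot}(iii), the degrees and the $\omega_b$ are then monomials in $h$ with unit coefficients, and they specialize to those of each fiber. Kummer characters of units are unramified on $\mathcal B$. So \eqref{local} defines an element of $A(\pi_1(\mathcal B))$. By \ref{funct}, it pulls back to $\varphi_\Sigma(V)$ over $k$, and to its analogue at each closed point. The cohomology of $W$ is a direct summand of a sum of copies of that of $Y'_U$, so it is lisse on $\mathcal B$ and commutes with base change.

The difference of the two sides thus comes from $A(\pi_1(\mathcal B))$ and vanishes at all closed points. A multiple of it by a power of $p$ is a character with values in a finite extension of $\Q_\ell$. This character sends every Frobenius into the finite group of $p$-power roots of unity of that field. By Chebotarev's theorem, it has $p$-power order.
\end{proof}

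\section{Local terms on a semi-stable model}

\subsection{}\label{alg}
We return to \ref{setting} and fix a generator $\omega$ of $\Omega^1_{U/k}$. The data descend to an \'etale neighborhood of $x$, which we compactify. So $H$ is the henselization at $x$ of a normal projective curve $\fX$ over $R$, with function field $K$ as in \ref{branch}. The form $\omega$ lies in $\Omega^1_{K/k}$, and $\sF$ is given by a representation $V$ of $G=\Aut(L/K)$, with $Y$ \'etale over $U_C$. Let $\Delta\subset Y(C)$ be the set of points above $H_\eta-U$. In this section $\Lambda=\ol\Q_\ell$.

By the stable modification theorem (\cite{Te} 1.5, 1.6), $Y$ has a $G$-equivariant semi-stable model $\fY$ over $\cO_C$ that dominates $\fX$, in which $\Delta$ specializes injectively to smooth points. We call these points \emph{marked}. After equivariant blow-ups, the fiber $D$ of $\fY$ over $x$ is a union of components $D_v$ of the special fiber, indexed by vertices $v$. After subdividing each node at its midpoint, each node lies on two components that no element of $G$ interchanges.

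\subsection{}\label{units}
For a closed point $y\in D$, let $\mathcal U_y\subset L^\times$ be the group of functions that have no zero or pole at the points of $Y-\Delta$ specializing to $y$. The formal fiber at $y$ is an open disc or annulus, with a coordinate $h\in\cO_y$. At a marked point we take for $h$ an equation of the marked section. At a node we have $hh'\in C^\times$, where $h'$ is the coordinate for the other component. Then
\[
\mathcal U_y=\begin{cases}C^\times\cO_y^\times&\text{if $y$ is smooth and unmarked,}\\
C^\times h^{\Z}\cO_y^\times&\text{if $y$ is marked or is a node.}\end{cases}
\]
Let $\sigma\ne1$ in $G^0$ fix $y$. It has no fixed point in the formal fiber outside $\Delta$, and $h$ is injective on the formal fiber. Since $\omega$ is invertible on $U$, we obtain
\begin{equation}\label{inU}
h-\sigma h\in\mathcal U_y,\qquad\omega/dh\in\mathcal U_y .
\end{equation}

\begin{proposition}\label{edge}
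\begin{itemize}
\item[(i)] If $b$ and $b'$ are the vertical and the horizontal branch at a marked point, then $\varphi_b(V)=\varphi_{b'}(V)$.
\item[(ii)] If $b$ and $b'$ are the two vertical branches at a node lying in $D$, then $\varphi_b(V)+\varphi_{b'}(V)=2\dim V+[V^I]-[V^I(-1)]$.
\end{itemize}
\end{proposition}

\begin{proof}
Both branches have the same stabilizer as the point $y$ in question. The group $\mathcal U_y/(1+\m_y)$ maps isomorphically onto $L^\times/(1+\m_b)$ and onto $L^\times/(1+\m_{b'})$. This identifies $T_b$ with $T_{b'}$. The pair $(B,\psi^{-1}\rho)$ in \eqref{rsw2} does not depend on the branch. By \eqref{inU}, the formulas \eqref{r} and \ref{quot}(iii) represent $\rsw(\rho)/\omega$ and $\omega_b$ by elements of $\mathcal U_y$.

In (i), $h$ is a parameter for both branches, so all the data of \ref{funct} agree. In (ii), the parameters are $h$ and $h'$. We have $d\log h'=-d\log h$, and $1-\sigma h'/h'\sim-(1-\sigma h/h)$ for $\sigma\in Q$. So \eqref{r} is unchanged, while $\omega_b$ is multiplied by $(-1)^{|Q|}\sim-1$. Hence \ref{reverse} applies.
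\end{proof}

The inertia subgroup of $\Gamma$ may act non-trivially on a component of $D$. The next lemma lets us view this action as a descent datum.

\begin{lemma}\label{field}
There is a perfect field $\wt C\supset\bar\kappa$ with a faithful action of $\Gamma$, with open stabilizers, and an equivariant embedding $T_0\to\wt C^\times$ that is the identity on $\bar\kappa^\times$.
\end{lemma}

\begin{proof}
The graded ring of the valued field $C$ is a domain containing $\bar\kappa$, and its non-zero homogeneous elements form $T_0$. Adjoin indeterminates indexed by the cosets of the open subgroups of $\Gamma$, and take the perfect closure of the fraction field.
\end{proof}

\begin{proposition}\label{component}
Let $D_v$ be a component of $D$. Let $D_v^\circ$ be the complement of its nodes and marked points, and $\Sigma_v$ the set of branches at $v$ defined by these points. Put $G_v^0=G_v\cap G^0$, let $g_v$ be the genus of $D_v/G_v^0$, and let $\Gamma_v$ be the image of $G_v$ in $\Gamma$. Then, in $A(\Gamma_v)$,
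\[
\bigl[(R\Gamma_c(D_v^\circ,\Lambda)\otimes V)^{G_v^0}\bigr]=(2-2g_v)\dim V-\varphi_{\Sigma_v}(V).
\]
\end{proposition}

\begin{proof}
Put $\wt k=\wt C^{\Gamma_v}$. Let $\Omega$ be an algebraic closure of $\wt C$ and $\wt\Gamma=\Gal(\Omega/\wt k)$. Since $\wt C/\wt k$ is Galois with group $\Gamma_v$, the map $A(\Gamma_v)\to A(\wt\Gamma)$ is injective.

Let $L'_v$ be the residue field of $L^N$. It is Galois with group $G_v^0/N$ over the residue field of $KC$, and $L_v/L'_v$ is purely inseparable. The group $\wt G=(G_v/N)\times_{\Gamma_v}\wt\Gamma$ acts diagonally on $\wt L=\mathrm{Frac}(L'_v\otimes_{\bar\kappa}\Omega)$. The extension $\wt L/\wt L^{\wt G}$ is as in \ref{branch}, over the trivially valued field $\wt k$. Define an equivariant homomorphism
\[
\iota:L^\times/(1+\m_v)\to\wt L^\times\otimes\Z[1/p],\qquad af\mapsto\bar f\otimes a\quad(a\in C^\times,\ f\in\cO_v^\times).
\]
Put $\wt\omega=\iota(\omega/dt)\,d\bar t$, for a $v$-unit $t\in KC$ with separating residue. By \ref{taylor}(i), it does not depend on $t$, so it is fixed by $\wt G$. For a branch $b$ at $v$, the map $\iota$ embeds $T_b$ in the group of leading terms at the corresponding branch of $\wt L$. It preserves $\ord$ and sends $\omega_b$ to $\wt\omega_b$.

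Let $V_c$ be the sum of the spaces $V_\chi$ of \ref{vertex} with $\iota(\rsw(\chi)/\omega)=c$. The prime-to-$p$ part $\theta_c$ of $\det V_c$ is trivial on the $p$-group $N$. Replace each non-zero $V_c$ equivariantly by $\theta_c\oplus\Lambda^{\dim V_c-1}$, which does not change its class. Together with $W=V^N$, these spaces form a representation $\wt V$ of $\wt G$. By \ref{AS}(i), (ii) and \ref{funct}, its local terms are the pull-backs of those of $V$.

Let $b$ be the branch at a point $y\in D_v^\circ$. For $\sigma\in I-\{1\}$, the function $h-\sigma h$ lies in $C^\times\cO_y^\times$ and vanishes at $y$. So $v(h-\sigma h)>0$, and $I=N$. Moreover, \eqref{inU}, \eqref{r} and \ref{quot}(iii) give $\ord(\rsw(\chi)/\omega)=0$ and $\ord\omega_b=1$. So, on the open set defined by $D_v^\circ$, the covering is \'etale, and $\wt\omega$ and the $c$ are invertible.

We can therefore apply \ref{global} to $\wt V$. Its left side is the pull-back of the left side of the statement. Indeed, \'etale cohomology is unchanged by purely inseparable maps and by the extension $\Omega/\bar\kappa$.
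\end{proof}

\section{Nearby cycles on relative curves}

\subsection{}\label{defphi}
We keep the notation of \ref{alg}, with $\Lambda=\ol\F_\ell$ or $\ol\Q_\ell$. Let $\Sigma_\eta$ be the set of horizontal branches at the points of $\Delta$. Let $\Sigma_s$ be the set of vertical branches centered at $x$ whose vertex lies over a generic point of $\fX_s$. We put
\[
\varphi_s(\sF,\omega)=\varphi_{\Sigma_s}(V),\qquad\varphi_\eta(\sF,\omega)=\varphi_{\Sigma_\eta}(V).
\]
These elements depend only on $(H,U,\sF,\omega)$, because passing to a smaller \'etale neighborhood of $x$ does not change the data of \ref{funct}.

By \eqref{first} and \ref{rsw}, the first component of $\varphi_\eta(\sF,\omega)$ is $\varphi_\eta$. By \ref{AS}, the first component of a vertical local term is
\[
\dim V^N+\mathrm{sw}(V^N)-\sum_\chi\dim V_\chi\cdot\ord(\rsw(\chi)/dt).
\]
The last sum is the order of $\mathrm{CC}$. So the first component of $\varphi_s(\sF,\omega)$ is Hu's $\varphi_s$ (\cite{Hu} 11.6).

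\begin{theorem}\label{main}
Let $(H,U,\sF)$ be as in \ref{setting}, and let $\omega$ generate $\Omega^1_{U/k}$. Then, in $A(\Gamma)$,
\[
[\Psi^0(\sF)]-[\Psi^1(\sF)]=\varphi_s(\sF,\omega)-\varphi_\eta(\sF,\omega)-2\delta\rank(\sF).
\]
\end{theorem}

\begin{proof}
Both sides are additive in $V$ and commute with reduction modulo $\ell$. For the right side, this holds by \ref{gauss} and because $Q$ has order prime to $\ell$. The decomposition map of a finite group is surjective (\cite{Se2} 16.1), so we may assume that $\Lambda=\ol\Q_\ell$.

Let $j:Y-\Delta\to Y$ be the inclusion. By proper base change, the nearby cycles of $\sF$ are the cohomology of
\[
\bigl(R\Gamma(D,R\Psi(j_!\Lambda))\otimes V\bigr)^{G^0}.
\]
The complex $R\Psi(j_!\Lambda)$ is $\Lambda$ on the $D_v^\circ$ and is zero at the marked points. At a node, its cohomology is $\Lambda$ in degree $0$ and $\Lambda(-1)$ in degree $1$ (\cite{SGA} XV). This description is equivariant, since the two components are not interchanged. So the left side of the theorem is a sum of terms induced to $\Gamma$: the left side of \ref{component} for each orbit of components of $D$, and $[V^I]-[V^I(-1)]$ for each orbit of nodes in $D$.

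Substitute \ref{component} and \ref{edge}(ii). A branch at a node whose component lies in $D$ occurs once with each sign, and cancels. The other branches at nodes in $D$ form $\Sigma_s$, and they occur with the sign $+$. The branches at marked points occur with the sign $-$, and they give $\varphi_\eta(\sF,\omega)$ by \ref{edge}(i). The remaining terms are induced from even multiples of $\dim V$. Hence
\[
[\Psi^0(\sF)]-[\Psi^1(\sF)]=\varphi_s(\sF,\omega)-\varphi_\eta(\sF,\omega)-2\delta'\dim V,
\]
for an integer $\delta'$ that does not depend on the representation $V$ of $G$. Taking $V=\Lambda$ and comparing with \eqref{DK} for the constant sheaf, we get $\delta'=\delta$.
\end{proof}

In the two corollaries, $H$ is the henselization of $\Spec R[z]$ at the origin of the special fiber. The sheaf $\sF$ is lisse of rank $d>0$ on all of $H_\eta$, and $V$ is graded at the vertical branch. Equalities of characters hold up to characters of $p$-power order.

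\begin{corollary}\label{homog}
Take $U=H_\eta$. Suppose that $V_0=0$ and that all the refined Swan conductors of $V$ have the same leading term $az^mdz$. Let $\sF_0$ be the stalk at $z=0$. Then $\dim\Psi^1(\sF)=dm$, and
\[
\det\Psi^1(\sF)=(\det\sF_0)^m\cdot\begin{cases}\nu^{dm}&\text{if $p=2$ or $m$ is even,}\\
(\nu^{m-1}\tau\,\xi_{-2a})^d&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
Take $\omega=dz$. Then $\Psi^0=0$, $\varphi_\eta=0$, $\varphi_b^{\mathrm t}(V^\natural)=d$ and $n_c=-m-1$. The prime-to-$p$ part of $\det\sF$ is geometrically constant, since smooth morphisms are locally acyclic. So $\langle\det V,c\rangle=(\det\sF_0)^m$. It remains to use $\tau^2=\nu^2\xi_{-1}$.
\end{proof}

\begin{corollary}\label{twist}
Take $U=\{z\ne0\}$ and $\omega=dz/z$. Suppose that $V_0=0$, and write $\prod_{c\in T}c^{d_c}=az^m$. Let $\lambda$ be a faithful character of $\mu_n\subset k$, with $p\nmid n$, and $\lambda_z$ the associated Kummer sheaf. Then $\dim\Psi^1(\sF)=m$, and
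\[
\det\Psi^1(\sF\otimes\lambda_z)=\det\Psi^1(\sF)\cdot\tau_\lambda^d\cdot\lambda_{(-1)^ma}^{-1}.
\]
\end{corollary}

When $V^N=0$, the form $(-1)^daz^m\omega^{\otimes d}$ is the leading term of $\mathrm{CC}$, before Hu's normalization by a power of the uniformizer of $R$.

\begin{proof}
The dimension is given by \eqref{first}. The twist multiplies the character of $\varphi_\eta$ by $\tau_\lambda^d$. It changes neither the vertical grading nor $V^\natural$. Put $m_c=\ord_cc$ and $a_c=(-1)^{e_cm_c}c^{e_c}z^{-m_c}$. Then $\langle\lambda_z,c\rangle=\lambda_{a_c}^{-1}$, and the product of the $I$-conjugates of $c$ is $a_c(-z)^{m_c}$. The transfer of a Kummer character is the Kummer character of the norm. So the twist multiplies the character of $\varphi_s$ by $\lambda_{(-1)^ma}$.
\end{proof}

\section{The $p$-primary part of the determinant}

For a point $\fp$ of height one of $H$, let $K_\fp$ be the fraction field of the completed local ring, and $\sF_\fp$ the pull-back of $\sF$ to $K_\fp$.

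\begin{theorem}\label{nogo}
Let $p$ be odd and $R=\Z_p[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. Let $H$ be the henselization of $\Spec R[z]$ at the origin of the special fiber, $U=\{z(z^p-p^p)\ne0\}$ and $\omega=dz/z$. There do not exist a character $\phi$ of $\Gamma$ and characters $\phi_\fp(\sF_\fp)$ of $\Gamma$, depending only on the isomorphism class of $(K_\fp,\omega,\sF_\fp)$ over $k$, such that
\[
\det\Psi^0(\sF)/\det\Psi^1(\sF)=\phi\cdot\prod_{\fp\notin U}\phi_\fp(\sF_\fp)
\]
for all sheaves $\sF$ of rank one on $U$.
\end{theorem}

\begin{proof}
Let $\sF$ be a Kummer sheaf of order $p$ attached to $f=1-(p/z)^p$. Let $\alpha$ be the ratio of the left sides for $\sF$ and for $\Lambda$. The function $f$ is a $p$-th power in $K_\fp$ when $\fp$ is the point $z=0$ or the generic point of the special fiber. The automorphisms $z\mapsto\zeta^iz$ preserve $\omega$ and $\sF$, and they permute transitively the $p$ other points outside $U$. If the formula held, $\alpha$ would thus be a $p$-th power. As a character of $k^\times$, it would satisfy $\alpha(\zeta)=1$. We show that it does not. Reduction modulo $\ell$ is injective on $\mu_p$, so we may take $\Lambda=\ol\Q_\ell$.

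Extend $\sF$ and $\Lambda$ to lisse sheaves on $\mathbb P^1_k-\{z^p=p^p\}$, and then by zero to sheaves $\mathscr G$ and $\mathscr G_0$ on $\mathbb P^1_k$. They have the same stalk at $z=0$. By Hensel's lemma, $f$ is a $p$-th power on an \'etale neighborhood of $\mathbb P^1_\kappa-\{0\}$, so their nearby cycles agree there. Hence
\[
\alpha=\det R\Gamma(\mathbb P^1_C,\mathscr G)/\det R\Gamma(\mathbb P^1_C,\mathscr G_0),
\]
and the denominator is unramified. The cohomology of $\mathscr G$ is an eigenspace of dimension $p-2$ in $\mathrm H^1$ of the Fermat curve $y^p=1-w^p$, and is defined over $\Q(\zeta)$. At a prime $\mathfrak q\nmid p\ell$, its Frobenius eigenvalues are the Jacobi sums $-J(\chi,\chi^i)$ for $1\leqslant i\leqslant p-2$, where $\chi$ is a fixed power of the $p$-th power residue symbol. Their product is $(-g(\chi))^p/\mathrm N\mathfrak q$, where $g(\chi)$ is the Gauss sum.

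By Weil \cite{We1}, this is an algebraic Hecke character of $\Q(\zeta)$, unramified outside $p$. By Stickelberger's theorem, its infinity type is a conjugate of $\sum_{a=1}^{p-1}(a-1)\sigma_a^{-1}$, where $\sigma_a\zeta=\zeta^a$. This element sends $\zeta$ to $\zeta^{-1}$, because $\sum_a(1-a^{-1})=-1$ in $\F_p$. Now evaluate the associated id\`ele class character on the global unit $\zeta$. Its infinite part is non-trivial on $\zeta$, so its component at $p$ is non-trivial on $\zeta$. Thus $\alpha(\zeta)\ne1$.
\end{proof}

\begin{remark}
In equal characteristic, the invariants that enter \eqref{local} do not determine the $p$-primary part either. Let $p$ be odd, $R=\ol\F_p[[\pi]]$, and let $H$ and $U$ be as in \ref{homog}. For $a\in\pi R$, put
\[
\mathscr G_a=\sL\bigl((z^2+2az)/\pi^p\bigr)\oplus\sL\bigl((z^2-2az)/\pi^p\bigr).
\]
The determinant of $\mathscr G_a$ and the leading term $2z\,dz/\pi^p$ of its refined Swan conductors are independent of $a$. Completing the squares and translating $z$ gives $\det\Psi^1(\mathscr G_a)=\det\Psi^1(\mathscr G_0)\cdot\sL(-2a^2/\pi^p)$. For $a=\pi$, the last factor has order $p$.
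\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[AS]{AS} A. Abbes and T. Saito, \emph{Local Fourier transform and epsilon factors}. Compositio Math. \textbf{146} (2010), 1507--1551.

\bibitem[Ba]{Ba} A. Bah, \emph{Variation of the Swan conductor of an $\F_\ell$-sheaf on a rigid disc}. arXiv:2010.14843.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}. Springer (1984).

\bibitem[De]{De} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}. Modular functions of one variable II, LNM \textbf{349} (1973), 501--597.

\bibitem[SGA7]{SGA} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}. LNM \textbf{340} (1973).

\bibitem[Gu]{Gu} Q. Guignard, \emph{Geometric local epsilon factors}. arXiv:1902.06523.

\bibitem[He]{He} G. Henniart, \emph{Galois $\varepsilon$-factors modulo roots of unity}. Invent. Math. \textbf{78} (1984), 117--126.

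\bibitem[Hu]{Hu} H. Hu, \emph{Ramification and nearby cycles for $\ell$-adic sheaves on relative curves}. arXiv:1307.1638.

\bibitem[Kato1]{K1} K. Kato, \emph{Vanishing cycles, ramification of valuations, and class field theory}. Duke Math. J. \textbf{55} (1987), 629--659.

\bibitem[Kato2]{K2} K. Kato, \emph{Swan conductors with differential values}. Adv. Stud. Pure Math. \textbf{12} (1987), 315--342.

\bibitem[Lau1]{La1} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}. Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem[Lau2]{La2} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}. Publ. Math. IHES \textbf{65} (1987), 131--210.

\bibitem[Ra]{Ra} L. Ramero, \emph{Hasse--Arf filtrations in $p$-adic analytic geometry}. J. Algebraic Geom. \textbf{21} (2012).

\bibitem[Sa1]{Sa1} T. Saito, \emph{$\varepsilon$-factor of a tamely ramified sheaf on a variety}. Invent. Math. \textbf{113} (1993), 389--417.

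\bibitem[Sa2]{Sa2} T. Saito, \emph{Local constant of $\Ind_K^L1$}. Comment. Math. Helv. \textbf{70} (1995), 507--515.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Corps locaux}. Hermann (1968).

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Linear representations of finite groups}. GTM \textbf{42}, Springer (1977).

\bibitem[Ta]{Ta} J. Tate, \emph{Local constants}. Algebraic number fields (Durham, 1975), Academic Press (1977), 89--131.

\bibitem[Te]{Te} M. Temkin, \emph{Stable modification of relative curves}. J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem[We1]{We1} A. Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}. Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

\bibitem[We2]{We2} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}. Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}
\end{document}
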